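\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\d{\textup{d}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\def\N{\mathcal{N}}
\def\L{\mathcal{L}}
\def\B{\mathcal{B}}
\def\sgn{\operatorname{sgn}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Exact mixing rates for smooth linked-twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term of the correlation function for smooth co-rotating linked-twist maps of the torus. The widths of the annuli and the wrapping numbers are arbitrary, and the twists are nonlinear, dying out at the boundary to an order $\gamma\in[2,\infty]$. For all H\"older observables the leading term is the thickness of a boundary layer, multiplied by an explicit bilinear form in the boundary values. The rate is $n^{-1/\gamma}$ for twists behaving like $t^\gamma$, and is slower than any power for $C^\infty$ twists. The method also gives the exact asymptotics when the boundary shrinks to a single neutral fixed point.
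\end{abstract}

\section{Introduction}\label{Intro}

Correlations for a uniformly hyperbolic diffeomorphism decay exponentially. If hyperbolicity is lost on some invariant set then the decay is usually slower, and one would like to read off the rate from the behaviour of the map near that set. Linked-twist maps are a natural place to attempt this. They are compositions of two shears, they preserve area, and they lose hyperbolicity along a whole boundary. They also serve as models of fluid mixers \cite{sow}, where experiments show that the walls of the vessel control the rate of mixing \cite{gouillart}.

Their qualitative theory dates from the early 1980s. Burton and Easton \cite{be} proved ergodicity for smooth twists, Devaney \cite{devaney} described the topological dynamics, and Wojtkowski \cite{woj} and Przytycki \cite{prz} established the $K$ and Bernoulli properties. Recent work has extended the Bernoulli property to further counter-rotating maps \cite{pathak,mh}.

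The quantitative theory began with Springham and Sturman \cite{ss}, who proved the bound $\mathcal{O}(1/n)$ for a piecewise linear example. Lower bounds for such maps are studied in \cite{ss1,vz}. The idea that the rate is set by a layer of unmixed fluid, and hence by the boundary condition, comes from \cite{gouillart,ss1}. In the last section of \cite{ss} the authors raise the problem of nonlinear monotone twists with other boundary behaviour, for which they expect sub-exponential decay. We know of no upper bound on correlations for any smooth linked-twist map. The difficulty is that the twist of a smooth map vanishes at the edges of its annulus. The return map to the overlap of the annuli, on which \cite{ss} is based, is then not uniformly hyperbolic, and its distortion has to be controlled along arbitrarily slow orbits.

In this paper we solve that problem for smooth twists, with an asymptotic formula in place of a bound. We first describe the boundary behaviour allowed. A \emph{germ} is an increasing function $k$ on a small interval $[0,r_0]$, with $k(0)=0$ and $k'$ Lipschitz. It is \emph{regular} if $k'(0)>0$. It is \emph{degenerate of order} $\gamma\in[2,\infty]$ if $k'(0)=0$, $k''$ is continuous and positive on $(0,r_0]$, and
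\begin{equation}\label{eqn:germ}
k''(s)\leqs Ck''(t)\quad(0<s\leqs t),\qquad
\lim_{t\to0}\frac{k(t)k''(t)}{k'(t)^2}=1-\frac1\gamma .
\end{equation}
For example, $t^\gamma$ times a smooth positive function has order $\gamma$, and $e^{-1/t}$ has order $\infty$.

Let $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$. A \emph{twist function} is a non-decreasing $f:\mathbb{R}\to\mathbb{R}$ with Lipschitz derivative and the following properties.
\begin{itemize}
\item $f(y+1)=f(y)+m_f$ for an integer $m_f\geqs1$, the wrapping number.
\item The set $Z_f=\{f'=0\}\subset\mathbb{S}^1$ is a closed arc, a point or empty. The function $f$ is integer-valued on $Z_f$ and is $C^2$ off $Z_f$.
\item At each end $y_*$ of $Z_f$, the outward germ $t\mapsto|f(y_*\pm t)-f(y_*)|$ is degenerate of some order.
\end{itemize}
Given twist functions $f$ and $g$, with $Z_f$ and $Z_g$ not both empty, we define area-preserving diffeomorphisms of $\mathbb{T}^2$ by
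$$
F(x,y)=(x+f(y),y),\qquad G(x,y)=(x,y+g(x)),\qquad H=G\circ F.
$$
The rectangle $Z_g\times Z_f$ consists of fixed points, and we call it the \emph{hole}. Let $R$ be the complement of its interior and let $\mu$ be normalised area on $R$. For $\alpha$-H\"older functions $\vphi,\psi$ on $R$, where $\alpha>0$ is arbitrary, put
$$
C_n(\vphi,\psi)=\int_R(\vphi\circ H^n)\,\psi\,\d\mu-\int_R\vphi\,\d\mu\int_R\psi\,\d\mu .
$$
Subtracting constants, we assume throughout that $\vphi$ and $\psi$ have mean zero.

When $Z_f$ and $Z_g$ are arcs of positive length, $R$ is the union of a horizontal and a vertical annulus, and we call $H$ a \emph{smooth linked-twist map}. The boundary of $R$ then consists of the four sides of the hole, which we call \emph{walls}. A point at a small distance $t$ from a wall $e$ moves parallel to it, by $k_e(t)$ per iterate, where $k_e$ is one of the four outward germs. Let $\gamma_e$ be the order of $k_e$ and let $\ell_e$ be the length of $e$. We parametrise $e$ by $[0,\ell_e]$ in the direction of this motion, and write $\vphi_e,\psi_e$ for the restrictions of the observables. Define
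$$
\delta_e(n)=k_e^{-1}(1/n),
$$
the thickness of the boundary layer at time $n$, and, with $|R|$ the area of $R$,
$$
B_e(\vphi,\psi)=
\begin{cases}
\displaystyle\frac{1}{\gamma_e|R|}\iint_{0<s<s'<\ell_e}\frac{\vphi_e(s')\,\psi_e(s)}{(s'-s)^{1-1/\gamma_e}}\,\d s\,\d s' & \text{if }\gamma_e<\infty,\\[3ex]
\displaystyle\frac1{|R|}\int_0^{\ell_e}\vphi_e(s)\,\psi_e(s)\,\d s & \text{if }\gamma_e=\infty .
\end{cases}
$$
Our main result is the following.

\begin{theo}\label{thm:main}
For every smooth linked-twist map,
$$
C_n(\vphi,\psi)=\sum_e\delta_e(n)\bigl(B_e(\vphi,\psi)+o(1)\bigr),
$$
uniformly for $\vphi,\psi$ of mean zero and bounded $\alpha$-H\"older norm.
\end{theo}

The kernel $|s-s'|^{1/\gamma-1}$ is strictly positive definite, so $B_e(\vphi,\vphi)>0$ unless $\vphi$ vanishes identically on $e$. The rate $\max_e\delta_e(n)$ is therefore attained by the autocorrelation of every $\vphi$ which does not vanish identically on a wall. It is of order $n^{-1/\gamma}$ when all germs behave like $t^\gamma$, and equals $1/\ln n$ for the $C^\infty$ maps with germ $e^{-1/t}$. The wrapping numbers and the shape of the twists away from the walls do not enter the leading term. The uniformity says that the advected scalar $\psi\circ H^{-n}$ is, to leading order in the dual of the H\"older space, a line density on the walls. For finite order this density is a fractional integral of the initial boundary values.

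Our second result concerns the opposite extreme, in which the hole is at most a point.

\begin{theo}\label{thm:point}
Suppose that $m_f=m_g=1$, that $Z_f,Z_g\subset\{0\}$, and that near $0$
$$
f(y)\sim c_f\sgn(y)|y|^{\gamma_f},\qquad g(x)\sim c_g\sgn(x)|x|^{\gamma_g},
$$
with $c_f,c_g>0$. Let $T_\pm$ be the lifetime of a trajectory of energy $\pm1$ for the Hamiltonian
$$
E(x,y)=\frac{c_f|y|^{\gamma_f+1}}{\gamma_f+1}-\frac{c_g|x|^{\gamma_g+1}}{\gamma_g+1},
\qquad\text{and let}\quad\rho=\frac{\gamma_f+\gamma_g+2}{\gamma_f\gamma_g-1}.
$$
Then, for H\"older $\vphi,\psi$ of mean zero,
$$
\lim_{n\to\infty}n^\rho\,C_n(\vphi,\psi)=\frac2\rho\bigl(T_+^{\rho+1}+T_-^{\rho+1}\bigr)\vphi(0)\psi(0).
$$
\end{theo}

Here each exponent is either $1$ or at least $2$, and they are not both $1$. The case $f(y)=y$, $g(x)=x-\sin(2\pi x)/2\pi$ is the map of Lewowicz \cite{lew} and of Artuso and Prampolini \cite{ap}. Liverani and Martens \cite{lm} bounded its correlations by $n^{-2}(\ln n)^4$, and Eslami and Liverani \cite{el} established the sharp exponent, which is $3$. For this map our contribution is the asymptotic formula, valid for all H\"older observables, with constant $5\,\Gamma(1/4)^8/64\pi^4$. Power laws for other degeneracies were predicted in \cite{acc}.

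Both theorems come from a single statement. Write $(x_i,y_i)=H^i(x,y)$, and let the \emph{neutral set} $\N$ consist of the points for which either $x_i\in Z_g$ for all $i\in\mathbb{Z}$, or $y_i\in Z_f$ for all $i\in\mathbb{Z}$. For a neighbourhood $U$ of $\N$ let
$$
U_n=\{z\in R: H^i(z)\in U\text{ for }1\leqs i\leqs n\}.
$$
We call a positive non-increasing sequence $\eta_n$ \emph{admissible} if $\eta_n\to0$ and $\eta_n\leqs C\eta_{2n}$.

\begin{theo}\label{thm:reduce}
There are arbitrarily small neighbourhoods $U$ of $\N$ with the following property. If $\mu(U_n)\leqs\eta_n$ for an admissible sequence, then for $\vphi,\psi$ of mean zero
$$
\Bigl|C_n(\vphi,\psi)-\int_{U_n}(\vphi\circ H^n)\,\psi\,\d\mu\Bigr|
\leqs C\|\vphi\|_\alpha\|\psi\|_\alpha\;\eta_n\cdot\frac1n\sum_{j=1}^n\eta_j .
$$
\end{theo}

The paper is arranged as follows. Section~\ref{Background} collects the general results that we use. In Section~\ref{Partition} we describe the motion near $\N$ and construct a Markov partition. Section~\ref{Distortion} contains the principal new estimate, a distortion bound which is uniform over all passages near $\N$. In Section~\ref{Gibbs} we deduce that area is a Gibbs measure for an induced map, and in Section~\ref{Renewal} we prove Theorem~\ref{thm:reduce}. Theorem~\ref{thm:main} is proved in Section~\ref{Proof}. Section~\ref{Others} proves Theorem~\ref{thm:point} and indicates the limits of the method.

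We write $a\lesssim b$ if $a\leqs Cb$ with $C$ independent of the orbit, curve or time in question, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Gibbs measures and renewal sequences}\label{Background}

Let $\sigma:\Omega\to\Omega$ be a two-sided, topologically mixing Markov shift on a countable alphabet. We suppose that some finite set of symbols contains a predecessor and a successor of every symbol. A function $\Phi$ on $\Omega$ is \emph{H\"older} if there is $\theta<1$ such that $|\Phi(\omega)-\Phi(\omega')|\lesssim\theta^m$ whenever $m\geqs0$ and $\omega_i=\omega_i'$ for $|i|\leqs m$. Put $S_n\Phi=\sum_{i<n}\Phi\circ\sigma^i$. An $n$-\emph{cylinder} is a set obtained by fixing $\omega_0,\dots,\omega_{n-1}$.

The existence statement below is due to Mauldin and Urba\'nski \cite{mu} and Sarig \cite{sarig03}, after the usual reduction to a one-sided potential \cite[Lemma 1.6]{bowen}. Properties (i)--(iii) are the standard facts about Gibbs--Markov maps \cite{ad}.

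\begin{theo}\label{thm:gibbs}
Let $\Phi$ be H\"older, and suppose that the sum of $\sup_Ee^{S_n\Phi}$ over all $n$-cylinders $E$ is bounded in $n$. Then there are $p\leqs0$ and an ergodic invariant probability $\nu$ such that $\nu(E)\asymp e^{S_n\Phi(\omega)-np}$ for every $n$-cylinder $E$ and $\omega\in E$.

Let $\L$ be the transfer operator of the one-sided shift with respect to $\nu$. For $\theta<1$ close to $1$, let $\B$ be the Banach space of bounded functions $h$ of $(\omega_0,\omega_1,\dots)$ whose oscillation on $m$-cylinders is $\mathcal{O}(\theta^m)$. Then the following hold on $\B$.
\begin{enumerate}
\item[(i)] $\L1=1$, and $I-\L$ is invertible on the kernel of $\Pi h=\int h\,\d\nu$.
\item[(ii)] Let $E$ be an $m$-cylinder. If $|h|\leqs M$ on $E$, and $h$ oscillates by at most $M\theta^j$ on each $(m+j)$-cylinder in $E$, $j\geqs1$, then $\|\L^m(1_Eh)\|\lesssim M\nu(E)$.
\item[(iii)] If $\tau$ is a function of $\omega_0$ with values in the positive integers and $|\zeta|\leqs1$, then $h\mapsto\L(\zeta^\tau h)$ has essential spectral radius less than $1$.
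\end{enumerate}
\end{theo}

We also need a weighted Wiener lemma. Fix an admissible sequence, with $\eta_0=\eta_1$. For a sequence $c=(c_n)_{n\geqs0}$ in a Banach space put $\hat c(\zeta)=\sum c_n\zeta^n$ and
$$
\|c\|_1=\sum_n\|c_n\|,\qquad
\|c\|_*=\|c\|_1+\sup_{n\geqs1}\frac1{\eta_n}\Bigl(n\|c_n\|+\sum_{j\geqs n}\|c_j\|\Bigr).
$$
We call $c$ \emph{tame} if $\|c\|_*<\infty$. In each term of $(c*c')_n$ one of the two indices is at least $n/2$, so
\begin{equation}\label{eqn:conv}
\|c*c'\|_*\lesssim\|c\|_1\|c'\|_*+\|c\|_*\|c'\|_1 .
\end{equation}

\begin{lemma}\label{lem:wiener}
If $c$ is a tame sequence of operators and $\hat c(\zeta)$ is invertible for all $|\zeta|\leqs1$, then the coefficients of $\hat c(\zeta)^{-1}$ are tame.
\end{lemma}

\begin{proof}
We use Brandenburg's argument \cite{brand}. By the theorem of Bochner and Phillips \cite{bp}, $c$ has a convolution inverse with summable coefficients. Truncate this inverse to a finite sequence $b$ for which $e=1-b*c$ has $\|e\|_1<1$. By \eqref{eqn:conv}, $\|e^{*2n}\|_*\lesssim\|e\|_1^n\|e^{*n}\|_*$, so the spectral radius of $e$ for $\|\cdot\|_*$ is at most $\|e\|_1$. Hence the inverse $\sum_ne^{*n}*b$ is tame.
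\end{proof}

\section{The neutral set and a Markov partition}\label{Partition}

We regard an iterate of $H$ as an $F$-\emph{step} followed by a $G$-\emph{step}. The derivatives of these steps are
$$
\begin{pmatrix}1&f'(y)\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\g'(x)&1\end{pmatrix}.
$$
Vectors and curves are measured in the norm $|(a,b)|=|a|+|b|$. A curve is \emph{increasing} if both coordinates are non-decreasing along it, and \emph{decreasing} if one is non-decreasing and the other non-increasing. The length of such a curve is the distance between the ends of its lift to $\mathbb{R}^2$. The map $H$ takes increasing curves to increasing curves and never shortens them, and $H^{-1}$ does the same for decreasing curves.

We shall use three symmetries. The map $(x,y)\mapsto(-x,-y)$ conjugates $H$, and $(x,y)\mapsto(-y,x)$ conjugates $H^{-1}$, to maps of the same class. Exchanging $x$ and $y$ exchanges the two kinds of step.

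\begin{lemma}\label{lem:neutral}
The set $\N$ is a finite disjoint union of closed, possibly degenerate, rectangles $I\times J$, which $F$ and $G$ permute by translations. Near a cycle of rectangles of period $q$, use coordinates which move with the cycle. An $F$-step does nothing if $y\in J$. If $y$ is at distance $t$ above (below) $J$, it either does nothing or \emph{acts}, moving $x$ to the right (left) by a germ evaluated at $t$. Likewise a $G$-step which acts moves $y$ up or down according as $x$ is to the right or left of $I$. There are three kinds of cycle.
\begin{enumerate}
\item[(a)] The hole. Here $q=1$ and both steps act, through degenerate germs.
\item[(b)] Horizontal cycles. Here $J$ is a point, and on each side of it every $F$-step acts through the same regular germ. On each side of $I$, the $G$-step acts at exactly one phase of the period, through an outward germ of $g$.
\item[(c)] Vertical cycles, which are as in (b) with $x$ and $y$ exchanged.
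\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $Z_g=[w,1]$ with $0<w\leqs1$. Suppose that $x_i\in Z_g$ along a forward or backward half-orbit. Then $y_i=y$ is constant, and $(x_i)$ is a half-orbit of the rotation by $f(y)$ which misses $(0,w)$. Hence $f(y)=p/q$ in lowest terms, $qw\leqs1$, and $x\in[w,1/q]+\mathbb{Z}/q$. Conversely, all such points are periodic and lie in $\N$.

If $y\in Z_f$ we obtain the hole. There are only finitely many other values of $y$, and $f'(y)>0$ at each. Let $I=[w,1/q]$, and let $x$ be close to $I$. Of the points $x+j/q$, $0\leqs j<q$, the only one which can lie outside $Z_g$ is that with $j=0$ if $x<w$, and that with $j=q-1$ if $x>1/q$. This gives (b), and (c) is symmetric. Rectangles of different kinds are disjoint, since in (b) we have $y\notin Z_f$, and in (c) we have $x\notin Z_g$ and $y\in Z_f$.
\end{proof}

Fix $r_0$ so small that this description holds within distance $r_0$ of each cycle.

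\begin{lemma}[Three stages]\label{lem:stages}
Consider an orbit segment which lies outside $\N$ and stays within $r_0$ of a cycle. After changing signs and exchanging coordinates if necessary, $y$ is above $J$ throughout. The segment then consists of three consecutive, possibly empty, stages: an \emph{incoming} stage with $x$ left of $I$, a \emph{drift} with $x\in I$, and an \emph{outgoing} stage with $x$ right of $I$.

For each $\eps>0$, the number of steps spent at distance at least $\eps$ from the cycle is bounded by a constant $C_\eps$. A forward orbit outside $\N$ which converges to $\N$ is asymptotic to the orbit of a corner of a rectangle.
\end{lemma}

\begin{proof}
Suppose that $y$ does not stay on one side of $J$. Then at some moment it lies in $J$ or jumps across $J$. At that moment $x\notin I$, and we may assume that $x$ is right of $I$. The region $\{x>\max I,\ y\geqs\min J\}$ is invariant under forward steps, and $\{x>\max I,\ y\leqs\max J\}$ is invariant under backward steps. So $x$ is right of $I$ throughout, and we exchange coordinates.

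With $y$ above $J$, the coordinate $x$ is non-decreasing, which gives the three stages. In these stages $y$ is respectively non-increasing, constant and non-decreasing, and so is the distance to the rectangle. While this distance is at least $\eps$, each period moves one of the coordinates by an amount bounded below in terms of $\eps$. Both coordinates are monotone and bounded within a stage, so we obtain $C_\eps$. An orbit converging to the rectangle must remain in the incoming stage, and so converges to the top left corner.
\end{proof}

\begin{lemma}[Hyperbolicity]\label{lem:hyp}
For each compact set $X$ disjoint from $\N$ there are $n_0$ and $c>0$ such that, for $z\in X$, all entries of $DH^{n_0}(z)$ and of $DH^{n_0}(H^{-n_0}z)$ are at least $c$. These matrices expand non-negative vectors by at least $1+c$.
\end{lemma}

\begin{proof}
The diagonal entries of a product of steps are at least $1$. The other two entries are positive once the product contains a step with $f'>0$ and a step with $g'>0$. By the proof of Lemma~\ref{lem:neutral}, both kinds occur along each half-orbit of a point outside $\N$. The claim follows by compactness.
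\end{proof}

Lift $H$ to $\mathbb{R}^2$. It lies at bounded distance from the hyperbolic matrix
$$
A=\begin{pmatrix}1&m_f\\m_g&1+m_fm_g\end{pmatrix}.
$$
Let $\lambda^{\pm1}$ be the eigenvalues of $A$, with $\lambda>1$, and let $l^u,l^s$ be the corresponding left eigenvectors, with signs $(+,+)$ and $(+,-)$. Following Franks \cite{franks}, the uniform limits
$$
u=\lim_{n\to\infty}\lambda^{-n}\,l^u\circ H^n,\qquad s=\lim_{n\to\infty}\lambda^{-n}\,l^s\circ H^{-n}
$$
are the eigen-coordinates of a continuous map $h$ at bounded distance from the identity. It descends to a surjection of $\mathbb{T}^2$ with $h\circ H=A\circ h$. The function $u$ is non-decreasing in $x$ and in $y$, while $s$ is non-decreasing in $x$ and non-increasing in $y$.

\begin{lemma}\label{lem:conj}
The set $h(\N)$ is finite, and $h$ maps $\mathbb{T}^2\setminus\N$ homeomorphically onto $\mathbb{T}^2\setminus h(\N)$. The preimage of an unstable (stable) segment of $A$ which avoids $h(\N)$ is an increasing (decreasing) curve.
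\end{lemma}

\begin{proof}
The iterates of a lifted neutral rectangle have constant diameter, so $h$ is constant on it.

We claim that $u(z')\neq u(z)$ if $z$ is not neutral and $z'-z$ is a non-zero vector in the closed first or third quadrant. If not, $u$ is constant on the segment $[z,z']$, which we may shorten so that it avoids $\N$. Since $u-l^u$ is bounded and $u\circ H=\lambda u$, the increasing curves $H^n[z,z']$ have bounded length. By monotone convergence, the tangent vector stays bounded at almost every point of the segment. By Lemma~\ref{lem:hyp} the orbits of these points converge to $\N$. By Lemma~\ref{lem:stages} each is asymptotic to the orbit of one of the countably many lifted corners. So two of them are asymptotic to each other, which is impossible because the distance between them does not decrease.

By symmetry the same claim holds for $s$ and the other two quadrants. Hence $h(z')\neq h(z)$ whenever $z\notin\N$ and $z'\neq z$. As $h$ is a closed map, it restricts to a homeomorphism as stated. Finally, two non-neutral points with the same value of $s$ differ by a vector in the open first or third quadrant, and similarly for $u$.
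\end{proof}

Take a Markov partition for $A$ into small parallelograms \cite{aw,bowen}. Its boundary contains only finitely many periodic points. So we can choose two periodic orbits of $A$, with coprime periods, which avoid both this boundary and $h(\N)$. Refine the partition by joining its images under $A^i$, $|i|\leqs M$. We call a closed element of the refinement \emph{good} if it is disjoint from $h(\N)$, and define
$$
K=h^{-1}\Bigl(\,\bigcup\text{ good elements}\Bigr),\qquad U=\mathbb{T}^2\setminus K .
$$
Then $K$ is compact and disjoint from $\N$. For large $M$, the set $U$ is an arbitrarily small neighbourhood of $\N$, and our two periodic orbits lie in the interiors of good elements. This is the neighbourhood of Theorem~\ref{thm:reduce}.

A \emph{passage} is an orbit segment of at least two iterates which has both ends in $K$ and lies otherwise in $U$. We take $M$ so large that every passage stays within $r_0$ of a single cycle.

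\section{Distortion near the neutral set}\label{Distortion}

Let $\Lambda_n(z)$ be the sum of the entries of $DH^n(z)$. In this section we prove the following.

\begin{theo}\label{thm:dist}
Let $\Gamma\subset K$ be a curve with $H^n\Gamma\subset K$. If $\Gamma$ is increasing, the oscillation of $\ln\Lambda_n$ on $\Gamma$ is $\lesssim|H^n\Gamma|$. If $H^n\Gamma$ is decreasing, it is $\lesssim|\Gamma|$.
\end{theo}

By \emph{fields} along an orbit segment we mean a positive vector $(a,b)$ and a positive covector $(d,c)$, both transported by the dynamics, with
$$
ad+bc=1 .
$$
An $F$-step increases $a$ by $f'b$ and decreases $c$ by $f'd$. A $G$-step increases $b$ by $g'a$ and decreases $d$ by $g'c$. Reversing time exchanges $(a,b)$ with $(c,d)$. The fields are \emph{balanced} at a point if $a\asymp b$ and $c\asymp d$ there. The \emph{cost} of an $F$-step is $|f''|b^2d$, and that of a $G$-step is $|g''|a^2c$, where we set $f''=0$ on $Z_f$ and $g''=0$ on $Z_g$. We shall see that the total cost bounds the derivative of $\ln\Lambda_n$.

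In the next two lemmas $f$ and $g$ stand for any two germs, each regular or degenerate, and not both regular. Taking $r_0$ small, any germ $k$ of either kind satisfies
\begin{equation}\label{eqn:mono}
k'(s)\leqs e^{C(t-s)}k'(t)\qquad(s\leqs t).
\end{equation}
By \eqref{eqn:germ}, a degenerate germ also satisfies, for $0<s\leqs t$,
\begin{equation}\label{eqn:deg}
\frac{k'(t)}{k'(s)}\geqs\Bigl(\frac{k(t)}{k(s)}\Bigr)^{1/3},\qquad
kk''\lesssim k'^2,\qquad
k''(s)(t-s)\lesssim k'(t)-k'(s).
\end{equation}
An \emph{escaping sequence} is a sequence $y_0,x_1,y_1,\dots,x_N,y_N$ in $[0,r_0]$ such that
$$
y_i=y_{i-1}+w_i,\quad x_{i+1}=x_i+v_i,\qquad\text{where}\quad w_i=g(x_i),\quad v_i=f(y_i).
$$
We abbreviate $f_i'=f'(y_i)$ and $g_i'=g'(x_i)$.

\begin{lemma}[Escape time]\label{lem:escape}
Every escaping sequence satisfies $f_i'g_i'(N-i)^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $\lambda_i=(f_i'g_i')^{1/2}$, which we may assume positive. By \eqref{eqn:mono}, for $j\geqs i$ we have $v_{j+1}-v_j\gtrsim f_i'w_{j+1}$ and $w_{j+1}-w_j\gtrsim g_i'v_j$. Summing twice gives, for $t\geqs2$,
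$$
v_{i+t}\gtrsim\lambda_i^2t^2v_i,\qquad w_{i+t}\gtrsim\lambda_i^2t^2w_i .
$$
Apply the first inequality of \eqref{eqn:deg} to a degenerate germ, and \eqref{eqn:mono} to the other germ. We find that $\lambda_{i+t}\geqs2\lambda_i$ for $t=\lceil C/\lambda_i\rceil$ and a suitable $C$, unless $i+t>N$. The $\lambda_j$ are bounded above, so repeating the argument gives $N-i\lesssim\sum_{m\geqs0}2^{-m}/\lambda_i$.
\end{proof}

For fields along an escaping sequence we write $a_i,c_i$ for the values at the $G$-step at $x_i$, and $b_i,d_i$ for the values at the $F$-step at $y_i$. Thus
$$
a_id_i+b_ic_i=1,\qquad c_i=c_{i+1}+f_i'd_i,\qquad d_{i-1}=d_i+g_i'c_i .
$$

\begin{lemma}\label{lem:products}
Consider fields along a positive escaping sequence. With sums taken over $1\leqs i\leqs N-4$,
$$
\sum(g_i'a_ic_i)^2+\sum(f_i'b_id_i)^2\lesssim1 .
$$
Moreover $\sum g''(x_i)v_ia_ic_i\lesssim1$ if $g$ is degenerate, and $\sum f''(y_i)w_{i+1}b_id_i\lesssim1$ if $f$ is degenerate.
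\end{lemma}

\begin{proof}
Divide the indices into blocks $N-2t<i\leqs N-t$, where $t=4,8,16,\dots$. For a given block put $m=N-t+1$ and $j=N-t/2$. Since $c$ and $d$ are non-increasing,
$$
c_i\leqs c_j+d_i\sum_{l=i}^{j-1}f_l',\qquad d_i\geqs c_j\sum_{l=m}^{j}g_l' .
$$
Using $a_id_i\leqs1$, \eqref{eqn:mono} and Lemma~\ref{lem:escape} at the index $j$, we obtain
$$
a_ic_i\leqs\frac{c_i}{d_i}\lesssim tf_j'+\frac1{tg_m'}\lesssim\frac1{tg_m'} .
$$
In the same way $d_i\leqs d_j+c_i\sum_{l=i+1}^jg_l'$ and $c_i\geqs d_j\sum_{l=m}^jf_l'$ give $b_id_i\lesssim1/(tf_m')$. So the block contributes $\mathcal{O}(1/t)$ to the sums of squares.

If $g$ is degenerate then $g''(x_i)v_i\lesssim g_{i+1}'-g_i'$ by \eqref{eqn:deg}. These differences add up over the block to at most $g_m'$, so the contribution is again $\mathcal{O}(1/t)$. The last sum is treated in the same way. Summing over $t$ completes the proof.
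\end{proof}

\begin{lemma}[Cost of a passage]\label{lem:cost}
If fields along a passage are balanced at both ends, then the total cost is at most a constant times the final value of $a+b$.
\end{lemma}

\begin{proof}
By rescaling we may assume that $a+b=1$ at the end. Then $a+b\leqs1$ throughout, $c\asymp d\asymp1$ at the end, and $(a+b)(c+d)\asymp1$ at both ends. So any bounded number of steps at either end has bounded cost.

Each step changes the distance to $\N$ by a bounded factor, and $K$ is at positive distance from $\N$. Suppose that the incoming or the outgoing stage lasts fewer than ten periods. Then the whole passage keeps a definite distance from $\N$, and has bounded length by Lemma~\ref{lem:stages}. We may therefore assume that $y$ is above $J$ and that both stages last at least ten periods.

\emph{Regular steps.} If the $F$-steps act through a regular germ then $f'\asymp1$. As $f'bd\leqs1$, the cost of such a step is $\lesssim(f'b)(f'bd)\leqs f'b$, which is the increase in $a$. These costs have bounded sum, and the same holds for regular $G$-steps. Steps which do not act cost nothing. It remains to treat the steps acting through degenerate germs.

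\emph{Reduction to escaping sequences.} In the outgoing stage, measure $x$ and $y$ from the top right corner of the rectangle. Between two consecutive degenerate steps near a horizontal or vertical cycle there are $q$ identical regular steps. We merge them into one step, whose germ is $q$ times the original. By Lemma~\ref{lem:neutral}, after discarding boundedly many final steps, we obtain a positive escaping sequence. Here $y_0$ is the least height of the passage above $J$, and $x_1\leqs v_0$, since $x$ crosses the right end of $I$ at height $y_0$ and at most one period before the first step at $x_1$. From now on $f$ and $g$ denote the germs of this sequence. The incoming stage, read backwards and reflected, gives a second escaping sequence with the same $f$ and the same $y_0$.

\emph{The outgoing stage.} We pair the covector with the displacement of the orbit itself, and put
$$
S_i=v_{i-1}d_i+w_ic_i\qquad(1\leqs i\leqs N).
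$$
By \eqref{eqn:mono} we have $v_i-v_{i-1}\leqs e^{Cw_i}f_i'w_i$ and $w_{i+1}-w_i\leqs e^{Cv_i}g_{i+1}'v_i$. Therefore
\begin{align*}
S_i&=(v_{i-1}+f_i'w_i)d_i+w_ic_{i+1}\geqs e^{-Cw_i}(v_id_i+w_ic_{i+1})\\
&=e^{-Cw_i}\bigl(v_id_{i+1}+(w_i+g_{i+1}'v_i)c_{i+1}\bigr)\geqs e^{-C(v_i+w_i)}S_{i+1}.
\end{align*}
The $v_i$ and $w_i$ have bounded sums, so $S_i\gtrsim S_N$. The point $(x_N,y_N)$ is at a definite distance from the corner, so $v_{N-1}+w_N\gtrsim1$. Also $c_N,d_N\gtrsim1$. Hence $S_i\gtrsim1$ for all $i$. Since $a_id_i\leqs1$ and $b_ic_i\leqs1$, it follows that
$$
a_i\lesssim a_iS_i\leqs v_i+w_ia_ic_i,\qquad b_i\lesssim b_iS_i\leqs w_{i+1}+v_ib_id_i\qquad(i<N).
$$
Now use $kk''\lesssim k'^2$. When the germ in question is degenerate, we get
\begin{align*}
g''(x_i)a_i^2c_i&\lesssim g''(x_i)v_ia_ic_i+(g_i'a_ic_i)^2,\\
f''(y_i)b_i^2d_i&\lesssim f''(y_i)w_{i+1}b_id_i+(f_i'b_id_i)^2 .
\end{align*}
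By Lemma~\ref{lem:products} these costs have bounded sum over $i\geqs1$.

\emph{The earlier steps.} As $x_1\leqs v_0$, we have $w_1\lesssim g_1'v_0$, and so $v_0d_0=v_0d_1+g_1'v_0c_1\gtrsim S_1\gtrsim1$. Before the step at $x_1$ we have $d\geqs d_0$, $ad\leqs1$ and $y\geqs y_0$. Thus throughout this part of the passage
\begin{equation}\label{eqn:early}
a\lesssim v_0\leqs f(y),\qquad b\lesssim f(y)\,bd .
\end{equation}
A degenerate $F$-step there costs $\lesssim(f'bd)^2$. For the consecutive $F$-steps at height $y_0$, the covector component $d=d_0$ is constant and $f'b$ is the increase in $a$. So the numbers $f'bd$ add up to at most $a_1d_0\leqs1$, and so do their squares.

The remaining steps belong to the second escaping sequence. In its indexing, \eqref{eqn:early} bounds the cost of a degenerate $F$-step by a constant times $(f_i'b_id_i)^2$, and that of a degenerate $G$-step by a constant times $g''(x_i)v_ia_ic_i$. The products $ac$ and $bd$ are unchanged by reversing time, so Lemma~\ref{lem:products} bounds both sums.
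\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We return to the original twist functions. For $z\in\Gamma$, take the fields with $(a,b)=(1,1)$ at time $0$ and $(d,c)=(1,1)/\Lambda_n(z)$ at time $n$. By Lemma~\ref{lem:hyp} they are balanced at each visit to $K$, and $a+b$ grows by a factor at least $1+c$ in every $n_0$ visits, where $c$ is the constant of that lemma. Between successive visits there is either a passage or a single iterate. Lemma~\ref{lem:cost} and a geometric series show that the total cost is $\lesssim\Lambda_n(z)$.

Let $\Gamma$ be increasing, with unit tangent $\xi$ at $z$. Since $0\leqs\xi\leqs(1,1)$, the image $(\delta x,\delta y)$ of $\xi$ at any step is at most $(a,b)$. The function $\ln\Lambda_n$ is Lipschitz, and by the product rule its derivative along $\Gamma$ is almost everywhere
$$
\sum_{F\text{-steps}}f''\,\delta y\,bd+\sum_{G\text{-steps}}g''\,\delta x\,ac .
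$$
(The convention for $f''$ at an end of $Z_f$ is harmless, because $\delta y=0$ almost everywhere on the set where $y$ takes a given value.) This derivative is bounded by the total cost. Finally $\Lambda_n(z)\lesssim|DH^n(z)\xi|$, because the covector is balanced at time $0$. Integrating along $\Gamma$ proves the first statement. The second is the first applied to $H^{-1}$, since $\Lambda_n(z)$ is also the sum of the absolute values of the entries of $DH^{-n}(H^nz)$.
\end{proof}

\section{The Gibbs property for the induced map}\label{Gibbs}

We code the first return map to $K$. A symbol is an allowed word $P_0P_1\cdots P_\tau$ in the elements of the Markov partition, with $\tau\geqs1$, in which $P_0$ and $P_\tau$ are good and the other letters are not. One symbol may follow another if it begins with the letter in which the other ends. The resulting shift $\Omega$ is irreducible, and is mixing because of the two periodic orbits chosen in Section~\ref{Partition}. There are finitely many good elements, so $\Omega$ satisfies the standing assumption of Section~\ref{Background}.

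By Lemma~\ref{lem:conj}, each $\omega\in\Omega$ determines a point $z(\omega)\in K$. We write $\tau(\omega)$ for the length $\tau$ of the word $\omega_0$. Let $t_0=0$ and $t_{j+1}-t_j=\tau\circ\sigma^j$, so that $H^{t_j}z(\omega)=z(\sigma^j\omega)$. Preimages of stable and unstable segments have zero area. So almost every point of $K$ has a unique itinerary, and normalised area on $K$ becomes a $\sigma$-invariant probability $\nu$ on $\Omega$.

\begin{lemma}\label{lem:contract}
There is $\theta<1$ with the following property. If $\omega_i=\omega_i'$ for $|i|\leqs m$, then $z(\omega)$ and $z(\omega')$ are joined by the union of two curves $\Gamma^u$ and $\Gamma^s$ such that, for $-m\leqs j\leqs m+1$, the curves $H^{t_j}\Gamma^u$ and $H^{t_j}\Gamma^s$ lie in $K$, are respectively increasing and decreasing, and satisfy
$$
|H^{t_j}\Gamma^u|\lesssim\theta^{m-j},\qquad|H^{t_j}\Gamma^s|\lesssim\theta^{m+j}.
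$$
In particular $H^iz(\omega)$ and $H^iz(\omega')$ are within $\mathcal{O}(\theta^m)$ of each other for $0\leqs i<\tau(\omega)$.
\end{lemma}

\begin{proof}
The points $hz(\omega)$ and $hz(\omega')$ lie in the parallelogram of points which follow the same elements from time $t_{-m}$ to time $t_{m+1}$. Join them inside it by an unstable and a stable segment, and take preimages under $h$. A monotone curve in the preimage of one element has bounded length, because $h$ is at bounded distance from the identity. The estimates now follow from Lemma~\ref{lem:hyp}. The last statement holds because the lengths of the iterates of each curve are monotone in time.
\end{proof}

\begin{theo}\label{thm:area}
The measure $\nu$ is the Gibbs measure, in the sense of Theorem~\ref{thm:gibbs}, of a H\"older function on $\Omega$.
\end{theo}

\begin{proof}
Put $\Lambda_{i,j}(\omega)=\Lambda_{t_j-t_i}(z(\sigma^i\omega))$ and $\Phi_m=\ln\Lambda_{-m,0}-\ln\Lambda_{-m,1}$. Then $-\Phi_m$ is the logarithmic expansion, between times $0$ and $t_1$, of the image of the vector $(1,1)$ started at time $t_{-m}$. These images are balanced. By Lemma~\ref{lem:hyp} and Birkhoff's contraction of the Hilbert metric, their directions converge exponentially fast in that metric, uniformly in $\omega$. Changing a positive direction by $\eps$ in the Hilbert metric changes its logarithmic expansion under any non-negative matrix by at most $\eps$. Hence $\Phi_m$ converges uniformly and exponentially to a function $\Phi$, and
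$$
S_n\Phi=-\ln\Lambda_{0,n}+\mathcal{O}(1).
$$
If $\omega_i=\omega_i'$ for $|i|\leqs2m$, then Theorem~\ref{thm:dist} and Lemma~\ref{lem:contract} give $|\Phi_m(\omega)-\Phi_m(\omega')|\lesssim\theta^m$. So $\Phi$ is H\"older.

An $n$-cylinder $E$ corresponds to the preimage $\tilde E$ under $h$ of a parallelogram. Any two points of this parallelogram are joined in it by an unstable and a stable segment. By Theorem~\ref{thm:dist}, $\Lambda_{t_n}$ is therefore comparable on $\tilde E$ to a constant $\Lambda_E$. The map $H^{t_n}$ stretches increasing curves in $\tilde E$ by a factor comparable to $\Lambda_E$.

In each good element fix an unstable segment which crosses it fully, and take its preimage. The part of this curve in $\tilde E$ is mapped by $H^{t_n}$ onto the preimage of another such segment, whose length is bounded below by the uniform continuity of $h$. So this part has length $\gtrsim1/\Lambda_E$. The parts belonging to different cylinders do not overlap, and hence $\sum_E1/\Lambda_E\lesssim1$. Theorem~\ref{thm:gibbs} now provides an ergodic Gibbs measure $\nu'$ with $\nu'(E)\gtrsim1/\Lambda_E$.

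On the other hand $u$ and $s$ are monotone in $x$, so a lift of $\tilde E$ meets each horizontal line in an interval. The image of this interval under $H^{t_n}$ is an increasing curve of bounded length. So the interval has length $\lesssim1/\Lambda_E$, and Fubini's theorem gives $\nu(E)\lesssim1/\Lambda_E\lesssim\nu'(E)$. Both measures are invariant and $\nu'$ is ergodic, so $\nu=\nu'$.
\end{proof}

\section{Reduction to the trapped orbits}\label{Renewal}

We now prove Theorem~\ref{thm:reduce}. We use the operator renewal theory of Sarig \cite{sarig02} and Gou\"ezel \cite{gouezel}; see \cite{mt,bmt} for related treatments of general return times and invertible maps. Our observables do not vanish near $\N$, and $\eta_n$ may be slowly varying, so we give the argument in full. We may assume that $\vphi$ and $\psi$ have H\"older norm at most $1$.

As $\mu(U_n)\to0$, almost every point of $R$ is of the form $H^jz(\omega)$ with $0\leqs j<\tau(\omega)$. In the coordinates $(\omega,j)$, the measure $\mu$ is $\mu(K)$ times the product of $\nu$ and counting measure. Hence
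$$
\mu(K)\sum_{j\geqs n}\nu(\tau>j)=\mu(U_n)\leqs\eta_n .
$$
A non-increasing sequence whose tails are $\mathcal{O}(\eta_n)$ is tame. Since $\nu(t_m>l)\leqs m\,\nu(\tau>\lfloor l/m\rfloor)$, and $\eta_{\lfloor n/m\rfloor}\lesssim m^C\eta_n$, we obtain
\begin{equation}\label{eqn:tails}
\bigl\|\bigl(\nu(t_m>l)\bigr)_{l\geqs0}\bigr\|_*\lesssim m^C\qquad(m\geqs1).
\end{equation}

Define operators $\mathcal{R}_nh=\L(1_{\{\tau=n\}}h)$ on $\B$. By Theorem~\ref{thm:gibbs}(ii), $\|\mathcal{R}_n\|\lesssim\nu(\tau=n)$. Let $\bar\tau=\int\tau\,\d\nu$.

\begin{lemma}\label{lem:renewal}
There is a tame sequence of operators $\mathcal{D}$ with $\Pi\hat{\mathcal{D}}(1)=\Pi/\bar\tau$ such that, for $|\zeta|<1$,
$$
\bigl(I-\hat{\mathcal{R}}(\zeta)\bigr)^{-1}=\Bigl(\frac{\Pi}{1-\zeta}+I-\Pi\Bigr)\hat{\mathcal{D}}(\zeta).
$$
\end{lemma}

\begin{proof}
We first check that $I-\hat{\mathcal{R}}(\zeta)$ is invertible for $|\zeta|\leqs1$, $\zeta\neq1$. By Theorem~\ref{thm:gibbs}(iii) it is enough to exclude a non-zero solution of $\L(\zeta^\tau h)=h$. For $|\zeta|<1$ there is none, as the operator strictly contracts $L^1$. For $|\zeta|=1$ the operator is the $L^2$ adjoint of the isometry $h\mapsto\bar\zeta^\tau h\circ\sigma$, so a solution satisfies $h\circ\sigma=\zeta^\tau h$. By ergodicity and continuity, $|h|$ is constant and this equation holds everywhere. Our two periodic orbits have $\tau\equiv1$ and coprime periods, which forces $\zeta=1$.

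Now put
$$
\mathcal{A}(\zeta)=\frac{\hat{\mathcal{R}}(1)-\hat{\mathcal{R}}(\zeta)}{1-\zeta}\,\Pi+\bigl(I-\hat{\mathcal{R}}(\zeta)\bigr)(I-\Pi).
$$
Its coefficients are $\mathcal{O}(\nu(\tau\geqs n))$, and so are tame. Since $\L\Pi=\Pi$, we have $I-\hat{\mathcal{R}}(\zeta)=\mathcal{A}(\zeta)\bigl((1-\zeta)\Pi+I-\Pi\bigr)$. So $\mathcal{A}(\zeta)$ is invertible for $\zeta\neq1$. Also $\Pi\mathcal{A}(1)=\bar\tau\Pi$, and $\mathcal{A}(1)=I-\L$ on the kernel of $\Pi$, so $\mathcal{A}(1)$ is invertible too. By Lemma~\ref{lem:wiener} we may take $\hat{\mathcal{D}}=\mathcal{A}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Increase $\theta<1$ if necessary. By Lemma~\ref{lem:contract}, $\vphi(\omega,j)$ and $\psi(\omega,j)$ change by $\mathcal{O}(\theta^{2m})$ when the coordinates $\omega_i$, $|i|\leqs m$, are kept fixed. Replace the coordinates before $\omega_{-m}$ by a fixed past depending only on $\omega_{-m}$, and take differences in $m$. This gives decompositions
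$$
\vphi=\sum_{m\geqs0}\vphi_m,\qquad\psi=\sum_{m\geqs0}\psi_m,
$$
in which $\vphi_m$ and $\psi_m$ are $\mathcal{O}(\theta^{2m})$ and depend only on $j$ and on $\omega_i$, $i\geqs-m$. They change by $\mathcal{O}(\min\{\theta^{2m},\theta^{2l}\})=\mathcal{O}(\theta^{m+l})$ when the coordinates from $-m$ to $l\geqs0$ are kept fixed.

For $i\geqs1$ define $V_i\in\B$ by
$$
V_i=\mu(K)\sum_{m\geqs0}\L^{m+1}\Bigl(\bigl[1_{\{\tau\geqs i\}}\,\psi_m(\,\cdot\,,\tau-i)\bigr]\circ\sigma^m\Bigr),
$$
and put $V_0=0$. This is the density, with respect to the future itinerary, of the part of $\psi\,\d\mu$ whose next visit to $K$ occurs at time $i$. By Theorem~\ref{thm:gibbs}(ii), $\|V_i\|\lesssim\nu(\tau\geqs i)$. For $l\geqs0$ define a functional on $\B$ by
$$
W_l(h)=\sum_{m\geqs0}\int h(\omega)\,1_{\{t_m\leqs l<t_{m+1}\}}\,\vphi_m(\sigma^m\omega,l-t_m)\,\d\nu(\omega).
$$
Each integrand depends only on $\omega_0,\omega_1,\dots$. By \eqref{eqn:tails}, $V$ and $W$ are tame. The observables have mean zero, so
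\begin{equation}\label{eqn:zero}
\Pi\hat V(1)=0,\qquad\hat W(1)1=0 .
\end{equation}

Let $r$ be the number of visits to $K$ at times $1,\dots,n$, so that $U_n=\{r=0\}$. Then
$$
C_n(\vphi,\psi)-\int_{U_n}(\vphi\circ H^n)\psi\,\d\mu
=\sum_{m\geqs0}\Bigl(\int_{\{1\leqs r\leqs m\}}+\int_{\{r>m\}}\Bigr)(\vphi_m\circ H^n)\psi\,\d\mu .
$$
By Theorem~\ref{thm:gibbs}(ii), \eqref{eqn:conv} and \eqref{eqn:tails},
$$
\mu(1\leqs r\leqs m)\lesssim\sum_{i=1}^n\nu(\tau\geqs i)\,\nu(t_m>n-i)\lesssim m^C\eta_n/n .
$$
So the integrals of the first kind add up to $\mathcal{O}(\eta_n/n)$.

In an integral of the second kind, cut the orbit at its first visit to $K$ and at its $(r-m)$-th visit. Summing over $m$, we see that these integrals add up to the coefficient of $\zeta^n$ in
$$
\hat W(\zeta)\bigl(I-\hat{\mathcal{R}}(\zeta)\bigr)^{-1}\hat V(\zeta)
=\frac{\hat w(\zeta)\hat v(\zeta)}{1-\zeta}+\hat W(\zeta)(I-\Pi)\hat{\mathcal{D}}(\zeta)\hat V(\zeta).
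$$
Here $\hat w=\hat W1$ and $\hat v=\Pi\hat{\mathcal{D}}\hat V$ are scalar series. The last term is tame, and so contributes $\mathcal{O}(\eta_n/n)$. The sequences $v$ and $w$ are tame, and have sum zero by \eqref{eqn:zero} and Lemma~\ref{lem:renewal}. Their partial sums up to $j$ are therefore $\mathcal{O}(\eta_j)$. The coefficient of $\zeta^n$ in the remaining term is $\sum_{i+l\leqs n}v_iw_l$. The part of this sum with $i,l\leqs n/2$ is $\mathcal{O}(\eta_n^2)$. The part with $i>n/2$ is at most
$$
\sum_{n/2<i\leqs n}|v_i|\,\Bigl|\sum_{l\leqs n-i}w_l\Bigr|\lesssim\frac{\eta_n}{n}\sum_{j=0}^n\eta_j,
$$
and the part with $l>n/2$ is symmetric. All the error terms are within the stated bound.
\end{proof}

\section{Proof of the main result}\label{Proof}

Let $H$ be a smooth linked-twist map. For a degenerate germ $k$ of order $\gamma$, \eqref{eqn:germ} gives $(k/k')'\to1/\gamma$, while $k/k'\leqs t$ by convexity. Hence $k(t)/tk'(t)\to1/\gamma$. Integrating the logarithmic derivative of $k^{-1}$, we find that
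\begin{equation}\label{eqn:regvar}
\lim_{n\to\infty}\frac{k^{-1}(r/n)}{k^{-1}(1/n)}=r^{1/\gamma}\qquad(r>0).
\end{equation}
Thus $\delta(n)=\sum_e\delta_e(n)$, extended as a constant to small $n$, is admissible. Also $1/n=o(\delta(n))$, since $k_e(t)=o(t)$.

Near a wall $e$ we use coordinates $(s,t)$, where $s\in[0,\ell_e]$ runs along the wall and $t>0$ is the distance from it. For large $n$ the set
$$
W_n^e=\{(s,t):0\leqs s\leqs\ell_e-nk_e(t)\}
$$
is contained in $U_n$, and on it $H^n(s,t)=(s+nk_e(t),t)$. These four sets are disjoint. The next lemma shows that the corners of the hole, and all the other neutral cycles, are negligible.

\begin{lemma}\label{lem:layer}
$\mu\bigl(U_n\setminus\bigcup_eW_n^e\bigr)=o(\delta(n))$.
\end{lemma}

\begin{proof}
An orbit outside $\N$ which remains in $U$ for all large positive or negative times converges to $\N$, by Lemma~\ref{lem:stages}. Such orbits lie in preimages of countably many stable and unstable lines of $A$, and form a null set. So almost every point of $U_n$ belongs to a passage of duration $\tau>n$. Each such passage contains $\tau-n$ points of $U_n$, not counting its final point.

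For large $n$ these passages have both an incoming and an outgoing stage. They fall into finitely many types, given by the cycle and by the side on which one coordinate stays. Fix a type, with $y$ above $J$. Let $k$ be the germ giving the advance of $x$ over one period, and let $t$ be the least height of the passage above $J$.

Each passage has exactly one step in which $x$ moves beyond the right end of $I$, and this step occurs at height $t$. The points from which such a step is made, with height in $[t,t+\d t]$, have area at most $k(t)\,\d t$. All steps preserve area. Consequently, a set containing at most $M(t)$ points of each passage of height $t$ meets the passages of this type in measure $\lesssim\int k(t)M(t)\,\d t$.

In each period $x$ advances by at least $k(t)$. So $\tau\lesssim1/k(t)$, and only heights with $k(t)\lesssim1/n$ are relevant. If $k$ is regular we take $M(t)=C/k(t)$, and the type contributes $\mathcal{O}(1/n)$ to $\mu(U_n)$.

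If $k$ is degenerate then it is one of the $k_e$, and the relevant heights are $t\lesssim\delta_e(n)$. Either the cycle is the hole, or it is vertical and $I$ is a point. Fix $\eps>0$. The passage spends $\lesssim\eps/k(t)+1$ iterates with $x$ outside $I$ but within $\eps$ of it. By Lemma~\ref{lem:stages} it spends at most $C_\eps$ iterates with $x$ further away. For a vertical cycle this bounds $\tau$, up to one period. For the hole, if $m$ points of the passage have $x\in I$, then $\max\{m-n,0\}$ of them lie in $W_n^e$, and we have bounded $\tau-m$. In both cases we may take $M(t)\lesssim\eps/k(t)+C_\eps$ for the set in the statement. The contribution of the type is then $\lesssim(\eps+C_\eps/n)\,\delta_e(n)$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute $r=nk_e(t)$ and put $\rho_n(r)=k_e^{-1}(r/n)/\delta_e(n)$. On $W_n^e$ we have $t\to0$ uniformly, so
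$$
\int_{W_n^e}(\vphi\circ H^n)\psi\,\d\mu
=\frac{\delta_e(n)}{|R|}\int_0^{\ell_e}\Bigl(\int_0^{\ell_e-r}\vphi_e(s+r)\psi_e(s)\,\d s+o(1)\Bigr)\d\rho_n(r).
$$
By \eqref{eqn:regvar}, $\d\rho_n$ converges weakly on $[0,\ell_e]$ to $\gamma_e^{-1}r^{1/\gamma_e-1}\d r$ if $\gamma_e<\infty$, and to the unit mass at $0$ if $\gamma_e=\infty$. The right-hand side is therefore $\delta_e(n)(B_e(\vphi,\psi)+o(1))$. The convergence is uniform on bounded sets of H\"older functions, by equicontinuity.

The same computation gives $\mu(W_n^e)\lesssim\delta_e(n)$, so $\mu(U_n)\lesssim\delta(n)$ by Lemma~\ref{lem:layer}. Apply Theorem~\ref{thm:reduce} with $\eta_n=C\delta(n)$. Its error term is $o(\delta(n))$, and by Lemma~\ref{lem:layer} so is the error made in replacing $U_n$ by $\bigcup_eW_n^e$.
\end{proof}

\section{Correlation decay for other monotone twists}\label{Others}

We turn to the maps of Theorem~\ref{thm:point}. By Lemma~\ref{lem:neutral} their neutral set is the origin. Put
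$$
\beta_x=\frac{\gamma_f+1}{\gamma_f\gamma_g-1},\qquad\beta_y=\frac{\gamma_g+1}{\gamma_f\gamma_g-1},
$$
so that $\rho=\beta_x+\beta_y$.

\begin{lemma}\label{lem:box}
Let $U$ be a small neighbourhood of the origin. If $H^i(x,y)\in U$ for $|i|\leqs t$, then $|x|\lesssim t^{-\beta_x}$ and $|y|\lesssim t^{-\beta_y}$.
\end{lemma}

\begin{proof}
Changing signs and reversing time if necessary, we may assume that $x,y\geqs0$. The forward orbit is then an escaping sequence. For $j=\lfloor t/2\rfloor$, Lemma~\ref{lem:escape} gives $y_j^{\gamma_f-1}x_j^{\gamma_g-1}\lesssim t^{-2}$. The inequalities $y_j\geqs y$ and $x_j\geqs jf(y)$ give the bound on $y$. The inequalities $x_j\geqs x$ and $y_j\geqs jg(x)$ give the bound on $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Use the coordinates $(X,Y)=(n^{\beta_x}x,n^{\beta_y}y)$. In them $H$ is a consistent one-step scheme, with step $1/n$, for the flow $\dot X=\partial_YE$, $\dot Y=-\partial_XE$. This vector field is locally Lipschitz, so $H^{\lfloor n\vartheta\rfloor}$ converges to the flow at time $\vartheta$, uniformly along compact pieces of trajectory.

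By Lemma~\ref{lem:box} the rescaled sets $H^{\lfloor n/2\rfloor}U_n$ lie in a fixed compact set. A point whose trajectory exists on $[-1/2,1/2]$ belongs to them for large $n$. Suppose instead that the trajectory blows up at a time $\vartheta$ with $|\vartheta|<1/2$. Shortly before that time the rescaled orbit is as large as we please, while a fixed proportion of the $n$ iterates remains on either side. By Lemma~\ref{lem:box} the point does not belong to these sets for large $n$. The points which blow up at time exactly $\pm1/2$ form a null set. By dominated convergence, $n^\rho\mu(U_n)$ tends to the area $\kappa$ of the set of points whose trajectories exist on $[-1/2,1/2]$.

Each non-zero energy level consists of two trajectories. By scaling, their lifetime is $T_\pm|E|^{-1/(\rho+1)}$. In time--energy coordinates we therefore have
$$
\kappa=2\sum_\pm\int_0^\infty\max\bigl\{T_\pm E^{-1/(\rho+1)}-1,0\bigr\}\,\d E=\frac2\rho\bigl(T_+^{\rho+1}+T_-^{\rho+1}\bigr).
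$$
This limit does not depend on $U$. So, for any smaller neighbourhood, all but a vanishing proportion of $U_n$ remains in that neighbourhood. Hence $n^\rho\int_{U_n}(\vphi\circ H^n)\psi\,\d\mu\to\kappa\,\vphi(0)\psi(0)$, and Theorem~\ref{thm:reduce} with $\eta_n=Cn^{-\rho}$ completes the proof.
\end{proof}

For $f(y)=y$ and $g(x)=x-\sin(2\pi x)/2\pi$ we have $\rho=3$ and $c_g=2\pi^2/3$. Let $\varpi=\int_0^\infty(1+u^4)^{-1/2}\d u=\Gamma(1/4)^2/4\sqrt\pi$. Direct integration gives $T_+^4=16\varpi^4/c_g$ and $T_-^4=4\varpi^4/c_g$. So $\kappa=20\varpi^4/\pi^2\approx23.9$, which is the constant quoted in Section~\ref{Intro}.

Two restrictions remain. First, we have not treated germs of order less than $2$. For orders strictly between $1$ and $2$ the second derivative is unbounded, and the cost used in Section~\ref{Distortion} would have to be replaced by a H\"older estimate. Order $1$ at a wall is the piecewise smooth setting of \cite{ss}. There the interior cycles contribute at the same order $1/n$ as the walls, so that Lemma~\ref{lem:layer} fails in general. Secondly, we have used throughout that the two twists reinforce each other. For smooth counter-rotating twists, the usual cone condition fails near the edges of the annuli, and our method gives no information.

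\end{document}
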